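# Bidirected Reachability in Pushdown VASS and Valence Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** A system is *bidirected* if each of its transitions can be undone. For bidirected pushdown vector addition systems with states (pushdown VASS), reachability was known to be TOWER-hard and solvable in Ackermannian time.

We close this gap by showing that the problem is TOWER-complete. In each fixed dimension $d$ it belongs to $d$-EXPTIME; for $d\ge2$, only a primitive recursive bound was known.

We also treat all storage mechanisms in the framework of valence systems, where the storage is described by a finite graph. Bidirected reachability is decidable exactly if this graph is chordal. It is ACKERMANN-complete over the class of chordal graphs. It is TOWER-complete over the class of transitive forests, which describe arbitrary nestings of stacks and counters.

## 1 Introduction

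Pushdown VASS combine recursion with counters over the natural numbers. Reachability is ACKERMANN-hard even without the stack [5, 17], so one looks for cheaper approximations. A common overapproximation in program analysis adds the reverse of every transition, which makes the system *bidirected* [10, 15]. For VASS, this lowers the complexity to EXPSPACE [19].

For pushdown VASS, it was not known whether anything is gained. Kjelstrøm and Pavlogiannis [15] proved decidability for one counter. Ganardi, Majumdar, Pavlogiannis, Schütze, and Zetzsche [9] proved an Ackermannian upper bound, which is primitive recursive in each fixed dimension, and a TOWER lower bound. They left the exact complexity open, and to our knowledge their bounds have not been improved.

The same question arises for other kinds of storage. Ganardi, Majumdar, and Zetzsche [10] study it for *valence systems over graph monoids*, in which a finite graph specifies how stacks and counters are combined. In this framework, even the border of decidability was not fully known.

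**Contribution.** We show that reachability in bidirected pushdown VASS is TOWER-complete, and elementary in every fixed dimension (Theorem 4.1). We determine the graphs for which bidirected reachability is decidable (Theorem 4.2). Finally, we extend the TOWER bound to all transitive forests and show that it fails for the class of all decidable graphs (Theorem 4.3).

Our approach resembles the method of Shetty, Krishna, and Zetzsche [24] for scope-bounded reachability. They cut a run into blocks that each use a simple part of the storage, replace the blocks by finite abstractions, and cancel the abstractions. The scope bound keeps this process small. The ingredients here are different. Our blocks use cliques instead of anti-cliques, and our abstractions form modules over polynomial rings. The role of the scope bound is played by the nesting depth of cancellations. We do not impose a bound on this depth: the main work is to prove that a bound always holds.

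**Related work.** The translation of reversible counter systems into polynomials is due to Mayr and Meyer [19], and saturation of congruences is the method of [9]. Novikov and Yakovenko [21] observed that a chain of ideals is short if its successive colon ideals increase; see also [3]. Our counting argument follows Lazić and Schmitz [16]. Our new observation is that bounding the stack height produces a chain with this monotonicity. Treating a fraction field first and the torsion afterwards is familiar from ideal membership over the integers [2, 12].

If all vertices carry self-loops, bidirected reachability is subgroup membership in a right-angled Artin group [10]. This is decidable for chordal graphs [13], see also [18], and Kazachkov [14] recently completed the proof that it is undecidable otherwise. Theorem 4.2 is therefore new only for graphs with unlooped vertices. For those, decidability was known for certain transitive forests [9, 10], and undecidability in the presence of an induced 4-cycle [10].

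## 2 Preliminaries

**Graph monoids.** A *graph* $\Gamma$ is finite and undirected, has vertex set $V$, and may have self-loops. A vertex with a self-loop is *looped*. We use *adjacent* only for distinct vertices, and we ignore self-loops when speaking of cliques and cycles.

For $B\subseteq V$, let $X_B=\{v,\bar v\mid v\in B\}$. For a word $w$, we obtain $\bar w$ by reversing $w$ and exchanging each $v$ with $\bar v$. Let $\equiv$ be the least congruence on $X_V^*$ in which letters of adjacent vertices commute, $v\bar v\equiv\varepsilon$ for all $v$, and $\bar vv\equiv\varepsilon$ for looped $v$. By [25, Equation (8.2)], every $w\equiv\varepsilon$ can be rewritten to $\varepsilon$ with two kinds of steps: deleting a factor $v\bar v$, and swapping consecutive letters that belong to adjacent vertices or to the same looped vertex.

**Valence systems.** A *valence system* over $\Gamma$ has a finite state set $Q$ and finitely many transitions $(p,w,q)\in Q\times X_V^*\times Q$. A *run* is a path of transitions, and its *label* is the concatenation of their words.

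**Example 2.1 (Pushdown VASS).** A *pushdown VASS* of dimension $d$ has states $Q$, a stack alphabet $\Sigma$, and $d$ counters over $\mathbb N$. A transition $(p,u,o,q)$ adds $u\in\mathbb Z^d$ to the counters and performs $o$, which is a push, a pop, or no stack operation. Vectors are written in binary. Once they are converted to unary, this is a valence system over an unlooped graph: the counters form a clique, and each stack symbol is adjacent exactly to the counters.

**Chordal graphs.** A graph is *chordal* if it has no induced cycle of length at least 4. A *clique tree* is a finite tree $T$ with a clique $B(t)$, the *bag*, at each node $t$, such that:

1. for each vertex $v$, the nodes whose bags contain $v$ form a non-empty subtree $T_v$;
2. if $u$ and $v$ are adjacent, then $T_u$ meets $T_v$;
3. of two neighboring bags, one is a proper subset of the other.

We write $s\to t$ if $s,t$ are neighbors and $B(s)\subset B(t)$. Every chordal graph has a clique tree, computable in polynomial time [11]. To obtain (3), subdivide each edge by the intersection of its bags and contract edges between equal bags.

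A *transitive forest* arises from a rooted forest by joining each vertex to all its ancestors, with self-loops added at will. Its *standard tree* is this forest with a new common root. The bag of the root is empty, and the bag of $v$ consists of $v$ and its ancestors in the forest. This is a clique tree. The graphs in Example 2.1 are transitive forests.

**Complexity classes.** Let $\exp_0(n)=n$ and $\exp_{k+1}(n)=2^{\exp_k(n)}$. The class $k$-EXPTIME allows time $\exp_k(n^{O(1)})$. TOWER allows time $\exp_{f(n)}(1)$ with $f$ elementary, and ACKERMANN allows time $\mathrm{Ack}(f(n))$ with $f$ primitive recursive. Hardness for the last two refers to elementary and primitive recursive reductions, respectively [22].

**Congruences and modules.** Let $R=K[x_1,\dots,x_k]$ for a field $K$, which is $\mathbb Q$ unless stated otherwise. A *term* of the free module $R^Q$ is a product $xq$ of a monomial $x$ and a basis vector $q\in Q$. A *congruence* is an equivalence on terms that is preserved under multiplication by monomials.

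For any relation on terms, the differences of related terms span the space of those vectors whose coefficients sum to zero on each class of the generated equivalence. Thus a congruence $\sim$ corresponds to a submodule $M$, and:

- $\tau\sim\tau'$ if and only if $\tau-\tau'\in M$;
- restricting $\sim$ to a set of terms corresponds to intersecting $M$ with their span;
- if $M$ is generated in degree at most $\delta$, then $\sim$ is generated by its pairs of degree at most $\delta$.

See [7] for Gröbner bases and Krull dimension. We use two classical bounds for an ideal $J=(f_1,\dots,f_m)\subseteq R$ with $\deg f_i\le\delta$, where $\delta\ge2$ and $k\ge1$.

- *Dubé's bound* [6]. Over every field and for every monomial order, the reduced Gröbner basis of $J$ has degree at most $\delta^{2^{O(k)}}$.
- *Hermann's bound* [19, Appendix]. Over $\mathbb Q$, each $f\in J$ equals $\sum g_if_i$ with $\deg g_i\le\deg f+(m\delta)^{2^k}$.

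**Lemma 2.2.** *Let $\delta\ge 2$, and let $M\subseteq R^a$ be generated in degree at most $\delta$.*

1. *For every monomial order on the variables and basis vectors, $M$ has a Gröbner basis of degree at most $\delta^{2^{O(k+a)}}$.*
2. *Let $R'\subseteq R$ be generated by some of the variables, and let $g_1,\dots,g_b\in R^a$ have degree at most $\delta$. The kernel of $(R')^b\to R^a/M$, $e_i\mapsto g_i$, is generated in degree at most $\delta^{2^{O(k+a+b)}}$.*
3. *Given pairs of terms of $R^Q$ of degree at most $\delta$, one can list all pairs of degree at most $\delta$ in the congruence they generate in time $(\delta|Q|)^{2^{O(k)}}$.*

*Proof.* For (1), regard the basis vectors as variables. Then $M$ generates an ideal that is homogeneous in these variables and has linear part $M$. Take the linear elements of its reduced Gröbner basis.

For (2), the kernel is the intersection of $(R')^b$ with the submodule of $R^a\oplus R^b$ generated by $M$ and all $e_i-g_i$. Apply (1) with an elimination order.

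For (3), encode the $i$-th state as $y_1^iy_2^{|Q|-i}$ and apply Hermann's bound in $k+2$ variables. By homogeneity, the multipliers can be chosen free of $y_1,y_2$. Hence congruent terms of degree at most $\delta$ are connected by multiples of the given pairs of degree at most $(\delta|Q|)^{2^{O(k)}}$. A graph search finds these connections. ∎

## 3 Bidirected runs in valence systems

A valence system is *bidirected* if with each transition $(p,w,q)$ it also contains $(q,\bar w,p)$.

> **The Bidirected Reachability Problem (BIREACH)**
>
> **Given:** A graph $\Gamma$, a bidirected valence system over $\Gamma$, and states $q_{\rm init},q_{\rm fin}$.
>
> **Decide:** Does some run from $q_{\rm init}$ to $q_{\rm fin}$ have a label $w\equiv\varepsilon$?

We write BIREACH($\Gamma$) if the graph is fixed. Likewise, a pushdown VASS is bidirected if each transition has a reverse that negates the vector and exchanges push and pop. Here we ask for a run from $q_{\rm init}$ to $q_{\rm fin}$ that begins and ends with zero counters and an empty stack.

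**Equations.** For $x,y\in V^*$, the *equation* $xp=yq$ stands for the two transitions $(p,\bar xy,q)$ and $(q,\bar yx,p)$. For a system given by equations, let $\approx$ be the least equivalence on $V^*\times Q$ with
$$zxp\approx zyq\qquad\text{and}\qquad zuvz'q\approx zvuz'q$$
for all equations $xp=yq$, adjacent vertices $u,v$, and $z,z'\in V^*$. It is preserved under prefixing a word.

**Lemma 3.1.** *If $xp\approx yq$, then some run from $p$ to $q$ has a label $w$ with $xw\equiv y$.*

*Proof.* Since $x\bar x\equiv\varepsilon$ for $x\in V^*$, this holds for each generating pair in both directions. The property is transitive. ∎

**Exposed pairs.** Consider a factor $vy\bar v$ of a word, or a factor $\bar vyv$ with $v$ looped. Its two outer letters form an *exposed pair* if all letters of $y$ belong to vertices adjacent to $v$. Deleting an exposed pair does not change the $\equiv$-class.

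**Lemma 3.2.** *Every non-empty word $w\equiv\varepsilon$ has an exposed pair.*

*Proof.* Consider the first deletion in a rewriting of $w$ to $\varepsilon$, and let $v$ be its vertex. Each letter that originally lay between the two deleted letters was swapped with one of them. If $v$ is unlooped, letters of $v$ are never swapped with each other, so the pair is exposed. If $v$ is looped, shrink the factor to two successive letters of $v$ of which exactly one is barred. ∎

**Simple systems.** A system is *simple* if its graph is unlooped and it is given by equations, each containing at most one letter or two letters of adjacent vertices. Appendix A proves the following normal form.

**Lemma 3.3.** *BIREACH reduces in polynomial time to its restriction to simple systems. The reduction maps chordal graphs to chordal graphs and transitive forests to transitive forests, and the new graph depends only on the old one.*

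## 4 Main results

**Theorem 4.1 (Pushdown VASS).** *Reachability in bidirected pushdown VASS is TOWER-complete. For each fixed dimension $d\ge1$, it belongs to $d$-EXPTIME, and a $d$-fold exponential stack height suffices.*

**Theorem 4.2 (Fixed graph).** *BIREACH($\Gamma$) is decidable if and only if $\Gamma$ is chordal. If $\Gamma$ is a transitive forest, it is decidable in elementary time.*

**Theorem 4.3 (Graph in input).** *BIREACH is*

1. *TOWER-complete over the class of transitive forests,*
2. *ACKERMANN-complete over the class of chordal graphs.*

**Discussion of results.** The TOWER lower bounds are taken from [9]. That paper also proves $k$-EXPSPACE-hardness in dimension $2k+6$, so the number of exponentials in Theorem 4.1 is optimal up to a constant factor. For $d=1$, the PSPACE bound of [9] remains better than ours.

Since general reachability in pushdown VASS is ACKERMANN-hard, Theorem 4.1 shows that bidirectedness provably lowers the complexity. By Theorem 4.3, this persists when stacks and counters are nested, as in the graphs $\mathsf{SC}_m$ of [24].

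## 5 Block decompositions

Fix a simple system over a chordal graph with clique tree $T$. We show that runs can be analyzed one bag at a time.

A *block decomposition* of $w$ is a factorization $w=w_0\cdots w_m$ together with a closed walk $t_0,\dots,t_m=t_0$ along edges of $T$, such that $w_i\in X_{B(t_i)}^*$. Blocks may be empty. A block $w_i$ with $0<i<m$ is *removable* if $t_{i-1}=t_{i+1}$ and, for each $v\in B(t_i)\setminus B(t_{i-1})$, the projection of $w_i$ to $\{v,\bar v\}$ is equivalent to $\varepsilon$.

The following is an analogue of the normal form theorem for amalgamated products of groups.

**Proposition 5.1.** *If $w\equiv\varepsilon$, then every block decomposition of $w$ with $m>0$ has a removable block.*

*Proof.* We use induction on $|w|$. If $w=\varepsilon$, take a block whose node is farthest from $t_0$. Otherwise, take an exposed pair. Let $v$ be its vertex, and let its letters lie in $w_i$ and $w_j$ with $i\le j$. Then $t_i,t_j\in T_v$.

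Suppose that $t_i,\dots,t_j$ leaves $T_v$, and choose $t_\ell$ among these nodes farthest from $T_v$. Then $t_{\ell-1}=t_{\ell+1}$ is the neighbor of $t_\ell$ towards $T_v$. Every vertex $u$ occurring in $w_\ell$ is adjacent to $v$. So $T_u$ contains $t_\ell$ and meets $T_v$, and hence contains $t_{\ell-1}$. Thus $w_\ell$ is removable.

Now suppose that $t_i,\dots,t_j$ stays in $T_v$. Delete the pair. By induction, the block at some index $\ell$ is then removable. We claim that it was removable before. If $\ell\notin\{i,j\}$, the block is unchanged. If $\ell=i=j$, the deletion does not change the class of any projection. If $i<j$ and $\ell\in\{i,j\}$, then $t_{\ell-1}=t_{\ell+1}$ lies in $T_v$, so removability does not involve $v$. ∎

For a node $t$, let $R_t=\mathbb Q[B(t)]$. Since $B(t)$ is a clique, we may read words in $B(t)^*$ as monomials. A family of congruences $\sim_t$ on the terms of $R_t^Q$ is *stable* if

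- $\sim_t$ contains each equation whose letters lie in $B(t)$, and
- for each edge $s\to t$, the congruence $\sim_s$ is the restriction of $\sim_t$.

Intersections of stable families are stable, so there is a least one.

**Theorem 5.2.** *Let $(\sim_t)$ be the least stable family and let $t_0$ be any node. The following are equivalent:*

1. *some run from $q_{\rm init}$ to $q_{\rm fin}$ has a label $w\equiv\varepsilon$;*
2. *$q_{\rm init}\sim_{t_0}q_{\rm fin}$;*
3. *$q_{\rm init}\approx q_{\rm fin}$.*

*Proof.* The restrictions of $\approx$ form a stable family, so (2) implies (3). By Lemma 3.1, (3) implies (1).

Assume (1). Call a triple $(p,w,q)$ *valid at $t$* if $w\in X_{B(t)}^*$ and $w\equiv\bar xy$ for monomials $x,y$ with $xp\sim_tyq$. The pair $(xp,yq)$ is its *abstraction*. Each transition is valid at some node.

Valid triples at $t$ compose. Suppose $(p,w,q)$ and $(q,w',r)$ have abstractions $(xp,yq)$ and $(x'q,y'r)$. Write $y=gy_1$ and $x'=gx_1$ with $x_1,y_1$ coprime. Then
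$$ww'\equiv\overline{xx_1}\,y_1y'\qquad\text{and}\qquad xx_1p\sim_tyx_1q=x'y_1q\sim_ty'y_1r.$$

Insert empty blocks between the transitions of the run in order to walk through $T$. This yields a block decomposition starting at $t_0$ in which each block, with its first and last state, is valid at its node.

If $m>0$, let $w_i$ be removable, with abstraction $(xp,yq)$. Projection to a single vertex preserves $\equiv$, and $\bar v^av^b\equiv\varepsilon$ forces $a=b=0$ by Lemma 3.2. Hence $x$ and $y$ use only $B(t_i)\cap B(t_{i-1})$. By stability, $(p,\bar xy,q)$ is valid at $t_{i-1}$. Replace $w_i$ by $\bar xy$ and merge it with both neighboring blocks. All blocks remain valid, and their product remains equivalent to $\varepsilon$.

Eventually $m=0$. The abstraction of the only block has $\bar xy\equiv\varepsilon$, so $x=y=1$. This is (2). ∎

## 6 Decision procedure

We now prove the upper bounds. The last part of this section, on pushdown VASS, uses only the tools of Section 2.

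### Block abstractions

We compute the least stable family by passing abstractions between neighboring bags. For the analysis, we allow arbitrary modules over an arbitrary field $K$, with $R_t=K[B(t)]$.

A *diagram* $Y$ over $(T,K)$ consists of a finitely generated $R_t$-module $Y_t$ for each node and an $R_s$-linear map $\varphi_{st}\colon Y_s\to Y_t$ for each edge $s\to t$. A *subdiagram* $Z$ consists of submodules $Z_t\subseteq Y_t$ with $\varphi_{st}(Z_s)\subseteq Z_t$.

Let $\Psi(Z)$ be the least subdiagram that contains $Z$ and all preimages $\varphi_{st}^{-1}(Z_t)$. We call $Z$ *closed* if $\Psi(Z)=Z$. The operator $\Psi$ is monotone and the modules are Noetherian. So the chain $\Psi^h(0)$ becomes stationary at the least closed subdiagram. The first $h$ for which $\Psi^h(0)$ is closed is the *depth* of $Y$.

The *diagram of a simple system* has $K=\mathbb Q$ and $Y_t=R_t^Q/M_t$, where $M_t$ is generated by the differences $xp-yq$ for the equations over $B(t)$. Its maps are induced by inclusion. Each $\Psi^h(0)$ corresponds to a family of congruences, and stable families correspond to closed subdiagrams. Hence the limit corresponds to the least stable family.

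**Lemma 6.1.** *Suppose a simple system and its clique tree have size at most $n$, and the diagram has depth $h$. Then reachability can be decided in time elementary in $n+h$.*

*Proof.* By Lemma 2.2(2), one application of $\Psi$ raises the degree of the generators from $\delta$ to at most $\delta^{2^{O(n)}}$. After $j$ rounds, the degree is thus at most $2^{2^{O(nj)}}$. Store each congruence by its pairs up to this degree. Lemma 2.2(3) lets us compute the next round and detect when nothing changes. Then apply Theorem 5.2. ∎

### Complexity

**Proposition 6.2.** *Over chordal graphs, BIREACH is in ACKERMANN.*

*Proof.* Assume the system is simple, and fix a monomial order. In each round $j$ before stabilization, the submodule of some $R_t^Q$ grows. Its new Gröbner basis has a leading term $xq$ that is not a multiple of an earlier leading term at $t$. By Lemma 2.2(1), the degree of $x$ is elementary in $n+j$.

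Record the exponent vector of $x$, and append two coordinates that encode the pairs $(t,q)$ by incomparable vectors. We obtain a sequence $(u_j)$ in $\mathbb N^{n+2}$ with $u_i\not\le u_j$ for all $i<j$, whose norms are bounded by a fixed elementary function of $n+j$. By the length function theorem for Dickson's lemma [8, 22], such a sequence has length at most $\mathrm{Ack}(f(n))$ for a primitive recursive $f$. Apply Lemma 6.1. ∎

For transitive forests we can do much better. Let $T$ be a standard tree. A diagram has *size at most $n$* if $|T|\le n$ and each $Y_t$ has a presentation with at most $n$ generators and relations of degree at most $n$, such that each $\varphi_{st}$ sends generators to generators. Let $\rho_T(n)$ be the supremum of the depths of such diagrams over all fields.

If the root has a single child $v$, let $T'$ be the subtree rooted at $v$, with $v$ removed from all bags. This is again a standard tree. An element is *torsion* if a non-zero polynomial in $K[v]$ annihilates it. Appendix B derives the next lemma from Lemma 2.2.

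**Lemma 6.3.** *There is a monotone elementary function $\eta$, independent of $T$ and $K$, with the following property. Suppose the root has a single child $v$, the diagram $Y$ has size at most $n$, and $h\ge0$. Then the torsion submodules of $Y_t/\Psi^h(0)_t$, for $t\in T'$, form a diagram over $(T',K)$ of size at most $\eta(n+h)$.*

**Proposition 6.4.** *There is a constant $c$ such that $\rho_T(n)\le\exp_{c2^{|T|}}(n)$ for every standard tree $T$.*

*Proof.* We use induction on $|T|$. Let $Y$ have size at most $n$, let $r$ be the root, and put $Z^j=\Psi^j(0)$. If $T=\{r\}$, the depth is 0.

*Case 1: the root has several children.* Write $T=T_1\cup T_2$, where $T_1,T_2$ are smaller standard trees that share only $r$. Put $\rho=\max_i\rho_{T_i}(n)$. For a subspace $W\subseteq Y_r$, let $C_i(W)$ be the least closed subdiagram of $Y|_{T_i}$ containing $W$.

Dividing $Y|_{T_i}$ by the subdiagram generated by $W$ only adds relations of degree 0. So the quotient has size at most $n$ and depth at most $\rho$. By monotonicity,
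$$C_i(Z_r^j)\subseteq Z^{j+\rho}|_{T_i}\quad\text{for all }j.$$

Since $\dim_KY_r\le n$, there is an $\ell\le n$ with $Z_r^{\ell\rho}=Z_r^{(\ell+1)\rho}=:W$. Then $C_1(W)$ and $C_2(W)$ both have root component $W$. Together they form a closed subdiagram inside $Z^{(\ell+1)\rho}$. Every closed subdiagram contains all $Z^j$, so $Z^{(\ell+1)\rho}$ is closed. Therefore
$$\rho_T(n)\le(n+1)\rho.\tag{1}$$

*Case 2: the root has a single child $v$.* The components on $T'$ evolve independently of the root component, because $\varphi_{rv}$ maps $\varphi_{rv}^{-1}(Z_v)$ into $Z_v$. The root component stabilizes at most one round after them. So we restrict attention to the nodes of $T'$.

Localizing at $K[v]\setminus\{0\}$ gives a diagram over $(T',K(v))$ of size at most $n$. Localization commutes with preimages and with generating submodules, hence with $\Psi$. Put $h=\rho_{T'}(n)$. Then the localization of $Z^h$ is closed. This means that all maps of $Y'=Y/Z^h$ have torsion kernels.

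Let $U$ be the torsion subdiagram of $Y'$. It is closed: if $\varphi_{st}(y)$ is torsion, then $fy\in\ker\varphi_{st}$ for some non-zero $f\in K[v]$, so $y$ is torsion. Hence the remaining iteration takes place inside $U$.

This iteration does not change if we view $U$ as a diagram over $(T',K)$, forgetting the action of $v$. Indeed, the maps are $K[v]$-linear. So starting from 0, all preimages, images, and submodules generated over $K[B(t)\setminus\{v\}]$ are closed under multiplication by $v$ anyway. By Lemma 6.3,
$$\rho_T(n)\le h+\rho_{T'}(\eta(n+h))+1.\tag{2}$$

By (1) and (2), there is a constant $c$ such that a bound $\exp_k$ for all smaller trees gives the bound $\exp_{2k+c}$ for $T$. The claim follows. ∎

Together with Lemmas 3.3 and 6.1, this gives the upper bounds for transitive forests in Theorems 4.2 and 4.3.

### Special graphs: pushdown VASS

Proposition 6.4 already places bidirected pushdown VASS in TOWER. A direct argument needs only one exponential per counter.

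Fix a bidirected pushdown VASS of dimension $d\ge1$ and size $n$, so that $d,|Q|,|\Sigma|\le n$ and all updates have 1-norm at most $2^n$. Let $R=\mathbb Q[x_1,\dots,x_d]$ and $F=R^Q$. We identify the terms of $F$ with the configurations that have an empty stack. Reachability with stack height at most $h$ is a congruence on these terms. Let $M_h\subseteq F$ be its module, so that $M_0\subseteq M_1\subseteq\cdots$.

Let $k_h$ be the Krull dimension of $M_{h+1}/M_h$, that is, of $R$ modulo the annihilator of this module. If $M_{h+1}=M_h$, put $k_h=-1$.

**Lemma 6.5.** *We have $d\ge k_0\ge k_1\ge\cdots$.*

*Proof.* For $a\in\Sigma$, let $F^a$ be a copy of $F$ whose terms are the configurations with stack content $a$. Write each update as $u=u^+-u^-$, with $u^+,u^-\in\mathbb N^d$ of disjoint support. Let $N\subseteq F\oplus\bigoplus_aF^a$ be generated by

- $x^{u^-}p-x^{u^+}q$ for the transitions $(p,u,o,q)$ without stack operation, and
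- $x^{u^-}p-x^{u^+}q^a$ for those that push $a$.

Consider a run of height at most $h+1$ between empty stacks. It consists of steps on the empty stack and of excursions. An excursion pushes some $a$, runs with height at most $h$ above it, and pops $a$. Therefore
$$M_{h+1}=F\cap\Big(N+\bigoplus_{a\in\Sigma}M_h^a\Big),\tag{3}$$
where $M_h^a$ is the copy of $M_h$ in $F^a$.

Suppose $f\in R$ satisfies $fM_{h+1}\subseteq M_h$. Then (3), applied to $h+1$ and to $h$, gives $fM_{h+2}\subseteq M_{h+1}$. Thus the annihilators form an ascending chain, and the dimensions cannot increase. ∎

Order the terms of $F$ by degree, then lexicographically, then by state.

**Lemma 6.6.** *For some constant $c$, the module $M_h$ has a Gröbner basis of degree at most $E(h):=2^{n(h+2)2^{cd}}$.*

*Proof.* Number the stack contents of length at most $h$ starting from 0, with the empty stack first. There are at most $2^{nh}$ of them. Number the states starting from 0 as well. With $m=2^{nh}+|Q|$, encode stack content $i$ and state $j$ as $y_1^iy_2^jy_3^{m-i-j}$.

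The steps that stay within height $h$ give binomials of degree at most $2^{n(h+2)}$ in $d+3$ variables. They generate an ideal that is homogeneous in $y_1,y_2,y_3$. Its homogeneous elements of $y$-degree $m$ without $y_1$ are exactly the encodings of elements of $M_h$, and it has no non-zero elements of smaller $y$-degree.

Order monomials by the exponent of $y_1$, then by total degree, then lexicographically with $x_1>\dots>x_d>y_2>y_3$. This order eliminates $y_1$ and induces our order on $F$. So the elements of the reduced Gröbner basis that have $y$-degree $m$ and avoid $y_1$ form a Gröbner basis of $M_h$. Apply Dubé's bound. ∎

Let $D_h$ be the set of terms that are not leading terms of elements of $M_h$. These sets are closed under taking divisors, and $D_0\supseteq D_1\supseteq\cdots$.

A *$k$-flat* is a set of terms obtained by fixing the state and $d-k$ of the exponents, and letting the other $k$ exponents range over $\mathbb N$. A flat is *lost at step $h$* if it is contained in $D_h$ but not in $D_{h+1}$. Each flat is lost at most once.

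**Lemma 6.7.** *The largest $k$ such that a $k$-flat is lost at step $h$ is $k_h$. If $k_h=-1$, no flat is lost at step $h$.*

*Proof.* The second claim is clear, so let $k_h\ge0$. Let $H(j)$ count the terms of degree at most $j$ in $D_h\setminus D_{h+1}$. Since the order refines the degree, $H(j)$ is the vector space dimension of the image of $(M_{h+1})_{\le j}$ in $M_{h+1}/M_h$.

If $G$ is a Gröbner basis of $M_{h+1}$ of degree $\delta$, then $(M_{h+1})_{\le j}$ lies between $\sum_{g\in G}R_{\le j-\delta}\,g$ and $\sum_{g\in G}R_{\le j}\,g$. The growth degree of a finitely generated $R$-module is its Krull dimension. Hence $H(j)=\Theta(j^{k_h})$.

A lost $k$-flat contains a term outside $D_{h+1}$. All multiples of this term within the flat lie in $D_h\setminus D_{h+1}$. Thus $H(j)=\Omega(j^k)$, and $k\le k_h$.

Conversely, put two terms in the same *cell* if they agree after truncating all exponents at $E(h+1)$. There are finitely many cells, and $D_h$ and $D_{h+1}$ are unions of cells. By the growth of $H$, some cell in $D_h\setminus D_{h+1}$ has $k_h$ unbounded exponents. Since $D_h$ is closed under divisors, the $k_h$-flat through this cell is lost at step $h$. ∎

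**Lemma 6.8.** *Let $0\le k\le d$ and $k_h\le k$. If a $k$-flat is lost at a step $j\ge h$, then all its fixed exponents are smaller than $E(h)$. Consequently,*
$$k_{h'}<k\qquad\text{for}\qquad h'=h+|Q|\tbinom dkE(h)^{d-k}.$$

*Proof.* Suppose such a flat $L$ fixes the exponent of $x_i$ to a value $e\ge E(h)$. Let $L'\supset L$ be the $(k+1)$-flat in which this exponent is free.

We claim $L'\subseteq D_h$. Otherwise, some term of $L'$ is a multiple of a leading term of $M_h$ of degree at most $E(h)$. It remains a multiple when we change its exponent of $x_i$ to $e$. This contradicts $L\subseteq D_j\subseteq D_h$.

Since $L'\not\subseteq D_{j+1}$, the flat $L'$ is lost at some step between $h$ and $j$. This is impossible by Lemmas 6.5 and 6.7, which proves the first statement.

Thus at most $h'-h$ many $k$-flats are lost from step $h$ on. If $k_{h'}\ge k$, then $k_h=\dots=k_{h'}=k$, and each of these $h'-h+1$ steps would lose one. ∎

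*Proof of Theorem 4.1.* Put $h_0=0$ and $h_{i+1}=h_i+|Q|\binom diE(h_i)^i$ for $0\le i\le d$. By Lemma 6.8, we have $k_{h_i}\le d-i$. In particular, $k_h=-1$ for all $h\ge h_{d+1}$, so stack height $h_{d+1}$ suffices.

We have $h_1=|Q|$. For fixed $d$, each further $h_i$ is exponential in a polynomial of $n$ and $h_{i-1}$. Hence $h_{d+1}$ and $E(h_d)$ are $d$-fold exponential. If $d$ is part of the input, both are at most $\exp_{O(d)}(n)$.

Next, every $M_h$ is generated in degree at most $\delta=d\cdot E(h_d)$. For $h\le h_d$, this follows from Lemma 6.6. For $h>h_d$, consider a leading term of $M_h$ that is minimal under divisibility. Either it is a minimal leading term of $M_{h_d}$, or it forms a 0-flat lost at a step $j\ge h_d$. By Lemmas 6.6 and 6.8, its degree is at most $\delta$. Since the order refines the degree, $M_h$ has a Gröbner basis of degree at most $\delta$.

The algorithm lists, for $h=0,\dots,h_{d+1}$, all pairs of terms of degree at most $\delta$ whose difference lies in $M_h$. Each list is obtained from the previous one by (3) and Lemma 2.2(3), in time $(n\delta)^{2^{O(d)}}$. It accepts if the last list contains $(q_{\rm init},q_{\rm fin})$. This proves the upper bounds. TOWER-hardness is shown in [9]. ∎

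## 7 Hardness

Converting updates to unary is an elementary reduction. So the lower bound in Theorem 4.3(1) follows from [9] and Example 2.1. Two lower bounds remain.

### Chordal graphs and reset VASS

**Proposition 7.1.** *Over chordal graphs, BIREACH is ACKERMANN-hard.*

In a *reset VASS*, each transition increments, decrements, or resets one counter. It is ACKERMANN-hard to decide whether a state $f$ is reachable from a state $s$ with all counters initially zero [22, 23]. Following Bennett [4], we make the computation reversible by recording its history, and undo it after reaching $f$. A reset hides the old counter value behind a letter that does not commute with that counter.

*Proof.* The graph is unlooped. The counters form a clique. For each transition $\tau$ there is a vertex $a_\tau$, adjacent exactly to the counters that $\tau$ does not reset. The neighbors of $a_\tau$ form a clique, so the graph is chordal.

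A transition $\tau$ from $p$ to $q$ on counter $x$ gives the equation
$$p=a_\tau xq\ \ \text{(increment)},\qquad xp=a_\tau q\ \ \text{(decrement)},\qquad p=a_\tau q\ \ \text{(reset)}.$$
Add a primed copy of all states and equations, and the equation $f=f'$. The system is simple. By Theorem 5.2, it suffices to show that $s\approx s'$ if and only if $f$ is reachable.

The *content* of $w\in V^*$ consists of the sequence of its letters $a_\tau$ and one list for each counter $x$. To obtain this list, cut $w$ at the letters that reset $x$ and count the occurrences of $x$ in each piece. Swapping letters of adjacent vertices preserves the content. The *content* of a computation from $s$ consists of its transition sequence and, for each $x$, the values of $x$ just before its resets, followed by its final value. Let $S$ be the set of all $wq$, with $q$ unprimed, such that $w$ has the content of a computation ending in $q$.

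Applying the equation of $\tau$ from left to right to an element of $S$ extends the computation by $\tau$. After suitable swaps, this is possible exactly if $\tau$ is enabled, because an $x$ can be moved to the end of $w$ exactly if the last entry of its list is positive. The equation applies from right to left only if the computation ends with $\tau$, and it then restores the previous content. So $S$ is closed under swaps and under the unprimed equations.

If $f$ is unreachable, no other equation applies in $S$. Since $s\in S$ and $s'\notin S$, we get $s\not\approx s'$. If $f$ is reachable, then $s\approx wf$ for some $w$. The same derivation gives $s'\approx wf'$, so $s\approx s'$. ∎

### Induced cycles and counter machines

**Proposition 7.2.** *If $\Gamma$ is not chordal, then BIREACH($\Gamma$) is undecidable.*

For an induced 4-cycle with arbitrary self-loops, this is proved in [10]. So let $e,a,b_1,\dots,b_r,c$ be an induced cycle with $r\ge2$.

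**General idea and challenge.** A number stored as a power of $b_1$ can be moved past $a$ but not past $c$, and for $b_r$ it is the other way around. As in the queue simulation of [24], the data survives by being copied again and again. The overall design is the one Kazachkov [14] uses for groups: a path carries an arithmetic machine, and the remaining vertex $e$ detects the halting configurations. The use of a path for counter machines goes back to [1]. In our setting, letters need not be invertible. We therefore derive the simulation with $\approx$ alone, and use a group only to exclude unwanted runs.

*Proof.* Take a deterministic two-counter machine with states $S$, initial state $s_0$, and halting state $s_f\neq s_0$. We assume that it clears its counters before halting and that some instruction leads to $s_f$. Halting from zero counters is undecidable [20].

Encode the counter values $m_1,m_2$ as $2^{m_1}3^{m_2}$. A *rule* $(s,i,\beta)\to(s',i',\beta')$, with $0\le i<\beta$ and $0\le i'<\beta'$, leads from $(s,i+\beta n)$ to $(s',i'+\beta'n)$ for each $n\in\mathbb N$. For the counter with prime $\ell$, an increment is the rule $(s,0,1)\to(s',0,\ell)$. A conditional decrement consists of $(s,0,\ell)\to(s',0,1)$ and the rules $(s,i,\ell)\to(s'',i,\ell)$ for $0<i<\ell$.

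Let $O\subseteq S\times\mathbb N$ be the set of pairs from which $(s_f,1)$ is reachable. Each pair has at most one successor, and $(s_f,1)$ has none. Hence $O$ is closed under successors and predecessors. The machine halts if and only if $(s_0,1)\in O$.

Each rule has two *ends*. An end $\pi$ carries a triple $(s_\pi,i_\pi,\beta_\pi)$, and $\pi^*$ denotes the other end of its rule. Let $\Pi$ be the set of ends. Let $\sigma$ be a permutation of $\Pi$ whose cycles are the sets of ends with the same machine state. Choose ends $\pi_0$ and $\pi_f$ with machine states $s_0$ and $s_f$. Our system has the states $\Pi\cup\{q_{\rm init},q_{\rm fin}\}$ and the following equations, for all $\pi\in\Pi$ and $2\le j<r$:
$$b_1\pi=b_2^{\beta_\pi}\pi,\qquad b_j\pi=b_{j+1}\pi,\qquad ab_2^{i_\pi}\pi=b_2^{i_{\pi^*}}\pi^*,\qquad c\pi=\sigma(\pi),$$
$$eb_2\pi_f=b_2\pi_f,\qquad q_{\rm init}=eb_2\pi_0,\qquad q_{\rm fin}=b_2\pi_0.$$

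*Suppose the machine halts.* If $u,v$ are adjacent and $u\pi\approx v^\beta\pi$, then $u^n\pi\approx v^\beta u^{n-1}\pi$, and so $u^n\pi\approx v^{\beta n}\pi$ by induction. Writing $[\pi,m]=b_2^m\pi$, we obtain
$$a[\pi,i_\pi+\beta_\pi n]\approx b_1^nab_2^{i_\pi}\pi\approx b_1^nb_2^{i_{\pi^*}}\pi^*\approx[\pi^*,i_{\pi^*}+\beta_{\pi^*}n],$$
$$c[\pi,m]\approx cb_r^m\pi\approx b_r^m\sigma(\pi)\approx[\sigma(\pi),m].$$

Call $z\in V^*\times Q$ *fixed* if $ez\approx z$. This property is invariant under $\approx$. Since $e$ is adjacent to $a$ and $c$, it passes from $z$ to $az$ and $cz$. Now $[\pi_f,1]$ is fixed. Following the computation backwards with the two displayed relations shows that $[\pi_0,1]$ is fixed. Thus $q_{\rm init}\approx q_{\rm fin}$, and Lemma 3.1 provides a run.

*Suppose the machine does not halt.* Let the vertices permute the triples $(\pi,m,\gamma)\in\Pi\times\mathbb Z\times\{0,1\}$ as follows.

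- $b_1$ adds $\beta_\pi$ to $m$, and each of $b_2,\dots,b_r$ adds 1 to $m$.
- $a$ exchanges $(\pi,i_\pi+\beta_\pi n,\gamma)$ and $(\pi^*,i_{\pi^*}+\beta_{\pi^*}n,\gamma)$ for $n\in\mathbb Z$, and fixes all other triples.
- $c$ replaces $\pi$ by $\sigma(\pi)$.
- $e$ flips $\gamma$ unless $(s_\pi,m)\in O$.
- Vertices outside the cycle act trivially.

Then $a$ commutes with $b_1$, the $b_j$ commute with each other, and $b_r$ commutes with $c$. The condition $(s_\pi,m)\in O$ is invariant under $c$. It is also invariant under $a$, because $O$ is closed in both directions and $i_\pi+\beta_\pi n\ge0$ holds exactly if $n\ge0$. So $e$ commutes with $a$ and $c$. Since the cycle is induced, all adjacent vertices commute. Let $\bar v$ act as the inverse of $v$. Then words act on the left, and equivalent words act equally, whichever vertices are looped.

Assign to each state $\pi$ the point $(\pi,0,0)$, to $q_{\rm fin}$ the point $(\pi_0,1,0)$, and to $q_{\rm init}$ the point $(\pi_0,1,1)$. Since $(s_f,1)\in O$ and $(s_0,1)\notin O$, all equations hold for these points. Hence the label of any run from $p$ to $q$ maps the point of $q$ to the point of $p$. The points of $q_{\rm init}$ and $q_{\rm fin}$ differ, so no run between them has a label equivalent to $\varepsilon$. ∎

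Theorem 4.2 now follows from Propositions 6.2, 6.4, and 7.2. Theorem 4.3 follows from Propositions 6.2, 6.4, and 7.1, together with the lower bound of [9].

## 8 Conclusion

Reachability in bidirected pushdown VASS is TOWER-complete, and the number of exponentials needed grows linearly with the dimension. Among all graph monoids, bidirected reachability is decidable exactly for the chordal graphs. Nesting stacks and counters keeps the problem in TOWER, while hiding counters independently of each other makes it ACKERMANN-complete.

**Open problem: individual storage mechanisms.** For pushdown VASS of dimension $d$, the number of exponentials lies between roughly $d/2$ and $d$, and we do not know its exact value. We also leave open which chordal graphs $\Gamma$ beyond the transitive forests admit an elementary algorithm for BIREACH($\Gamma$).

## A Additional material for Section 3

*Proof of Lemma 3.3.* We first show that
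$$w\bar vvw'\equiv\varepsilon\quad\text{implies}\quad ww'\equiv\varepsilon.\tag{4}$$
This is clear if $v$ is looped. Otherwise, use induction on the length and take an exposed pair. If it avoids both displayed letters, it is also exposed in $ww'$, and we delete it from both words. If it contains the displayed $\bar v$, then $w=w_1vy$, where $y$ commutes with $v$, so $w\bar vv\equiv w_1yv\equiv w$. If it contains the displayed $v$, then symmetrically $\bar vvw'\equiv w'$.

*Splitting transitions.* Replace each pair of opposite transitions with a non-empty label by a bidirected path through fresh states, with one letter per edge. A run that turns around at a fresh state reads $v\bar v$ or $\bar vv$ there. By (4), deleting these two steps keeps its label equivalent to $\varepsilon$. So reachability between old states is unchanged. The system is now given by equations of the form $p=q$ and $p=vq$.

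*Removing self-loops.* Replace each looped vertex $v$ by two adjacent unlooped vertices $v,v'$, both of which inherit the adjacencies of $v$. Add the equation $q=vv'q$ for every state $q$. Adding such a twin preserves chordality and transitive forests.

Mapping $v'\mapsto\bar v$ and $\bar v'\mapsto v$ defines a homomorphism from the new graph monoid to the old one. It sends the labels of the added transitions to the identity. Thus reachability in the new system implies reachability in the old one.

Conversely, take an old run with label $w\equiv\varepsilon$. Match its letters by repeatedly deleting exposed pairs. For each matched pair of the form $\bar v\cdots v$, insert the added transition $vv'$ just before $\bar v$, and its reverse $\bar v'\bar v$ just after $v$. Over the new graph, $vv'\bar v\equiv v'$ and $v\bar v'\bar v\equiv\bar v'$. So the new label is equivalent to $w$ with each such pair replaced by $v'\cdots\bar v'$. The same sequence of deletions reduces this word to $\varepsilon$. ∎

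## B Additional material for Section 6

*Proof of Lemma 6.3.* Call a quantity *small* if it is bounded by a fixed elementary function of $n+h$. A submodule of a free module of small rank that is generated in small degree has a small number of generators, since the vectors of small degree form a space of small dimension.

Let $Y'=Y/\Psi^h(0)$. It has the same generators as $Y$. By Lemma 2.2(2), one round raises the degree of the relations from $\delta$ to at most $\delta^{2^{O(n)}}$. Transporting a relation along an edge does not raise its degree, because generators are sent to generators. So the relations of $Y'$ have small degree.

Fix $t\in T'$, write $Y'_t=R_t^a/M$, and let $R'_t=K[B(t)\setminus\{v\}]$. Let $U_t$ be the torsion submodule of $Y'_t$.

*Generators over $R_t$.* We follow [12]. By Lemma 2.2(1), $M$ has a Gröbner basis $G$ of small degree and cardinality for a lexicographic order in which $v$ is the least variable. View vectors as combinations of $v$-free terms with coefficients in $K[v]$. Let $f\in K[v]$ be the product of the leading coefficients of the elements of $G$ in this sense. Its degree is small.

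Suppose $y\in R_t^a$ represents a torsion element. Division by $G$ gives $f^jy\in y'+M$ for some $j$, where no $v$-free term of $y'$ is divisible by the leading $v$-free term of an element of $G$. Choose a non-zero $g\in K[v]$ with $gy'\in M$. The vector $gy'$ has the same $v$-free terms as $y'$, and $G$ is a Gröbner basis, so $y'=0$.

Thus $U_t$ consists of the elements annihilated by a power of $f$. Its preimage in $R_t^a$ is therefore the kernel of
$$R_t^a\longrightarrow R_t[z]^a\big/\big(R_t[z]M+(1-zf)R_t[z]^a\big),$$
where $z$ is a new variable. By Lemma 2.2(2), $U_t$ is generated over $R_t$ by a small number of vectors $y_i$ of small degree.

*Generators over $R'_t$.* The kernel of $K[v]\to Y'_t$, $1\mapsto y_i$, is non-zero. By Lemma 2.2(2), it contains a non-zero polynomial of small degree $\delta_i$. Hence the vectors $v^jy_i$ with $j<\delta_i$ generate $U_t$ over $R'_t$. Add to them the images of the vectors chosen in this way at the ancestors of $t$ in $T'$. The number and degree of the generators remain small, and the maps of the diagram now send generators to generators.

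*Relations.* If $U_t$ now has $b$ generators, its relations form the kernel of $(R'_t)^b\to Y'_t$. By Lemma 2.2(2), this kernel is generated in small degree.

After the first $h$ rounds, each bound above results from a fixed number of nested applications of Lemma 2.2, and none depends on $K$. This yields $\eta$. ∎
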